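\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\proof}{\noindent{\it Proof}. }
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\bf Forms of the Givental Integral\\ and\\ Lifting from Non-split Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Over a $p$-adic field $F$ the Givental integral computes the Bessel functions of the principal series of $GL_n(F)$. Braverman and Kazhdan proposed to construct the representation attached to a character of a field extension $E/F$ of degree $n$ by twisting integrals of this kind by a birational action of the symmetric group. We show that their conjectural formula for the $\gamma$-functions is false for every cubic extension and every character with supercuspidal lifting. For every extension of degree $n\geq 3$ we prove that no homogeneous $F$-form of the Givental integral gives the Bessel function of the lifting of the trivial character, and that the form defined by the geometric crystal also fails for infinitely many supercuspidal liftings. For cyclic extensions of any degree we prove a corrected formula. There is no restriction on $p$ or on the ramification.
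\end{abstract}

\section{Introduction}

Let $E/F$ be an extension of $p$-adic fields of degree $n$. The local Langlands correspondence \cite{HT}, \cite{He1} attaches to a character $\theta$ of $E^\times$ a representation $\pi(\theta)$ of $GL_n(F)$, called the lifting of $\theta$. It is an old problem to construct $\pi(\theta)$ by algebraic formulas which are uniform in $E$. For $n=2$ this is done by the Weil representation. For $n=3$ it was done by Kazhdan with the minimal representation of $D_4$ \cite{K2}.

For general $n$ Kazhdan suggested treating the liftings as forms of the principal series \cite{K3}. Braverman and Kazhdan \cite[Section 8]{BK} gave an explicit version of this idea. They write the $\gamma$-function of $GL_m\times GL_n$ through an exponential integral over a torus of dimension $mn$. The group $\FS_m\times\FS_n$ acts birationally on this torus. The Galois twist of the integral defined by $E$ should give, up to a constant, the $\gamma$-functions of $\pi(\theta)$ against representations of $GL_m(F)$, and these determine $\pi(\theta)$. The birational action is one of the first examples in the theory of geometric crystals \cite{BeK1}.

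We show that this conjecture is false. The first case needed for the lifting beyond $GL_2$ is $n=3$, $m=2$, and here it fails for every $E$ and every $\theta$ such that $\pi(\theta)$ is supercuspidal (Theorem \ref{ThKernel}).

One may then ask whether another birational action would do better. We study this question on the level of Bessel functions. The Bessel function of a principal series representation is given by the $p$-adic version of the Givental integral \cite{Giv}, \cite{GKLO}. We consider all $F$-forms of this integral which respect its scaling symmetry. For $n\geq3$ none of them gives the Bessel function of $\pi(1)$, even up to a constant and a quasi-character (Theorem \ref{ThAll}). For the form defined by the geometric crystal the same is true for infinitely many supercuspidal liftings (Theorem \ref{ThCusp}). The arguments use the region where the Givental integral does not oscillate. There its averages are volumes, which are positive and grow at most logarithmically. This is incompatible with the asymptotics prescribed by the Jacquet module of the lifting. Finally, for cyclic $E/F$ we find the missing factor, which is a character of order $n$ evaluated on an explicit polynomial (Theorem \ref{ThCyclic}). This last result is derived from the character identity of automorphic induction \cite{K1}, \cite{HH}.

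Let us compare this with earlier work. Over finite fields the Braverman--Kazhdan description of $\gamma$-functions is correct \cite{CN}, \cite{Ch}, \cite{LL}, and special values of the Bessel functions of principal series are expressed through geometric crystals in \cite{CGZ}. Over local fields it is known that the passage from a maximal torus to $GL_2$ requires an additional integral transform in the trace variable \cite{Laf}, \cite{Ngo}. That phenomenon is present already in the split case. The obstruction found here is caused by the Galois twist itself (see Remark \ref{RemLaf}). Our results do not exclude formulas with more integration variables, such as that of \cite{K2}, and they do not affect the general conjectures of \cite{BK} on Fourier transforms and Poisson summation.

The paper is organized as follows. In Section 2 we define forms of the Givental integral and estimate the corresponding volumes. Section 3 describes the asymptotics of Bessel functions. In Section 4 we compare the two for an arbitrary form. Section 5 deals with the crystal form and supercuspidal liftings, and Section 6 with the Braverman--Kazhdan kernel. In Section 7 we prove the corrected formula for cyclic extensions.

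\section{Forms of the Givental integral}

Let $F$ be a finite extension of $\mathbb{Q}_p$ with ring of integers $\CO$, maximal ideal $\Fp=\varpi\CO$, valuation $\val$ and residue field of order $q$. We fix an additive character $\psi$ which is trivial on $\CO$ and non-trivial on $\Fp^{-1}$, and the additive measure with $\vol(\CO)=1$. Let $T$, $U$ and $B_-$ be the diagonal, upper unipotent and lower triangular subgroups of $G=GL_n(F)$. The underlying algebraic groups are denoted by the same letters.

For a field extension $E/F$ of degree $n$ we write $N$ for the norm. For a unitary character $\theta$ of $E^\times$ let $\pi(\theta)$ be the tempered representation of $G$ whose Langlands parameter is the induced representation $\Ind\theta$ of the Weil group of $F$. We call $\theta$ {\it cuspidal} if $\Ind\theta$ is irreducible, that is, if $\pi(\theta)$ is supercuspidal.

Let $X$ be the split torus with coordinates $z_{k,i}$, $1\leq i\leq k\leq n$. The Givental integral is built from the data
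\begin{equation}\label{giv}
W=\sum_{k=1}^{n-1}\sum_{i=1}^{k}\left(\frac{z_{k,i}}{z_{k+1,i}}+\frac{z_{k+1,i+1}}{z_{k,i}}\right),\qquad
\omega=\bigwedge_{k,i}\frac{dz_{k,i}}{z_{k,i}},\qquad t={\rm diag}(z_{n,1},\ldots,z_{n,n}),
\end{equation}
and from the weights $x_k=\prod_i z_{k,i}/\prod_i z_{k-1,i}$. The scaling $z_{k,i}\mapsto a^{2i-k-1}z_{k,i}$ preserves $\omega$ and the weights, multiplies $W$ by $a$, and multiplies $t$ by
$$
h(a)={\rm diag}(a^{1-n},a^{3-n},\ldots,a^{n-1}).
$$
For $f\in C_c^\infty(T)$ we put $f_a(t)=f(t\,h(a)^{-1})$.

\begin{de}\label{DefForm}
A form of the Givental integral is a smooth geometrically irreducible $F$-variety $Y$ with $Y(F)\neq\emptyset$, equipped with morphisms $t:Y\to T$, $W:Y\to\mathbb{A}^1$, a top form $\omega$ and an action of $\mathbb{G}_m$, such that:

(1). An element $a\in\mathbb{G}_m$ preserves $\omega$, multiplies $W$ by $a$ and multiplies $t$ by $h(a)$.

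(2). Over $\overline F$ there is a birational isomorphism of $Y$ with $X$ which respects $t$ and $W$, and respects $\omega$ up to a non-zero constant.
\end{de}

Suppose that $\FS_n$ acts birationally on $X$, commutes with the scaling, preserves $t$ and $W$, and preserves $\omega$ up to sign. Then the twist of an invariant open subset by a homomorphism ${\rm Gal}(\overline F/F)\to\FS_n$ is a form, unless it has no rational points and there is nothing to integrate.

The next estimate rests on the fact that the tropicalization of $W$ gives the Gelfand--Zetlin inequalities (see \cite{BeK2}, \cite{GL}).

\begin{lem}\label{LemVol}
Let $Y$ be a form and let $C\subset T$ be compact. Then, as $R\to\infty$,
$$
\int_{t\in C,\ |W|\leq R}|\omega|=O\big((\log R)^{\dim Y}\big),
$$
where the integral is taken over a subset of $Y(F)$.
\end{lem}

\proof Let $D$ be a prime divisor on a smooth model of $X_{\overline F}$ along which $\omega$ has a pole, and let $m_{k,i}$ be the order of $z_{k,i}$ along $D$. The $m_{k,i}$ are not all zero. Choose monomial coordinates $y_1,y_2,\ldots$ on $X$ such that $y_1$ has positive order and the others have order zero. Then the pole is simple, and the residue is a multiple of $\bigwedge_{j\geq2}d\log y_j|_D$. Since it is non-zero, the functions $y_j|_D$, $j\geq 2$, are algebraically independent. Hence the order of a Laurent polynomial along $D$ is the least order of its monomials. If $W$ has no pole along $D$, it follows that
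$$
m_{k+1,i}\leq m_{k,i}\leq m_{k+1,i+1}.
$$
These inequalities have no non-zero solution with all $m_{n,i}=0$. Thus $D$ is a pole of $W$, or a zero or pole of some $t_i$.

By resolution of singularities, $Y$ is birational over $F$ to a smooth projective variety $\overline Y$ on which $W$ and the $t_i$ are morphisms to $\mathbb{P}^1$ and the polar divisor of $\omega$ has simple normal crossings. The set $t^{-1}(C)\subset\overline Y(F)$ is compact, so it suffices to work near one of its points. In suitable local coordinates
$$
|\omega|\leq {\rm const}\cdot|s_1\cdots s_l|^{-1}|ds|,
$$
where the divisors $s_j=0$, $j\leq l$, are poles of $W$. If $l>0$, then $1/W$ is regular near the point and is divisible by each of these $s_j$. Therefore $|W|\leq R$ implies $|s_j|\geq{\rm const}/R$, and the estimate follows. $\Box$

\medskip

Let $\xi$ be a bounded measurable function on $Y(F)$ which is invariant under an open subgroup of $F^\times$. For $f\in C_c^\infty(T)$ let $\nu_{f,\xi}$ be the image of the measure $f(t)\,\xi\,|\omega|$ under $W$. It is a locally finite measure on $F$. The Givental integral of $Y$ with weight $\xi$ is the distribution on $T$ given by
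\begin{equation}\label{defPsi}
\Psi_{Y,\xi}(f)=\lim_{R\to\infty}\int_{|W|\leq R}f(t)\,\xi\,\psi(W)\,|\omega|.
\end{equation}
The limit exists. Indeed, $\nu_{f,\xi}$ is invariant under multiplication by $1+\Fp^r$ for some $r\geq1$, and the average of $\psi$ over $w(1+\Fp^r)$ is zero when $|w|>q^r$. So the integral is independent of $R\geq q^r$.

\begin{lem}\label{LemInv}
Suppose that $\xi$ is $F^\times$-invariant. Then
\begin{equation}\label{fourier}
\Psi_{Y,\xi}(f_a)=\int_{|aw|\leq q^r}\psi(aw)\,d\nu_{f,\xi}(w)=O\big(\val(a)^{\dim Y}\big),\qquad a\to0,
\end{equation}
and for every integer $k$
\begin{equation}\label{inversion}
\nu_{f,\xi}(\Fp^{-k})=q^k\int_{\Fp^k}\Psi_{Y,\xi}(f_a)\,da.
\end{equation}
\end{lem}

\proof The equality in \eqref{fourier} holds for all $a\in F^\times$, by the change of variables $y\mapsto a\cdot y$ in \eqref{defPsi}. The bound follows from Lemma \ref{LemVol}. The integral of $\psi(aw)$ over the ball $|a|\leq\min(q^{-k},q^r/|w|)$ is $q^{-k}$ if $|w|\leq q^k$ and is zero otherwise. This gives \eqref{inversion}. The order of integration may be changed because $\min(1,|w|^{-1})$ is integrable against $|\nu_{f,\xi}|$, again by Lemma \ref{LemVol}. $\Box$

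\section{Bessel functions and their asymptotics}

Put $\ell(u)=\sum_i u_{i,i+1}$ and $\psi_U(u)=\psi(-\ell(u))$ for $u\in U$. Let $w_0$ be the antidiagonal matrix with entries $(w_0)_{n+1-i,i}=(-1)^{i-1}$, and let $\delta(t)=\prod_{i<j}|t_i/t_j|$. On the big cell $Uw_0TU$ the Haar measure of $G$ is $\delta(t)\,du_1\,dt\,du_2$.

Let $\pi$ be an irreducible tempered representation of $G$, with scalar product $(\,,)$ and a non-zero $\psi_U$-Whittaker functional $\lambda$. For $\varphi\in C_c^\infty(G)$ bi-invariant under a compact open subgroup $K$ put
$$
B_\pi(\varphi)=\sum_e\lambda(\pi(\varphi)e)\,\overline{\lambda(e)},
$$
where $e$ runs over an orthonormal basis of $\pi^K$. This distribution is equivariant under $U\times U$. Hence there is a unique distribution $J_\pi$ on $T$ such that, for $\varphi$ supported in the big cell,
\begin{equation}\label{defJ}
B_\pi(\varphi)=J_\pi(f^\varphi),\qquad
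f^\varphi(t)=\delta(t)^{1/2}\int_{U\times U}\varphi(u_1w_0tu_2)\,\psi_U(u_1u_2)\,du_1du_2.
\end{equation}
We call $J_\pi$ the Bessel function of $\pi$. It is defined up to a constant factor.

\begin{prop}\label{PropAs}
Let $f\in C_c^\infty(T)$, and let $|a|$ be sufficiently small, depending on $f$ and $\pi$.

(1). If the Jacquet module of $\pi$ along $U$ is zero, then $J_\pi(f_a)=0$.

(2). If $\pi$ is induced from a unitary character $\chi=(\chi_1,\ldots,\chi_n)$ of $T$ with pairwise distinct components, then
$$
J_\pi(f_a)=\sum_{w\in\FS_n}c_w\,(w\chi)(h(a))\int_Tf(t)\,(w\chi)(t)\,dt.
$$
The constants $c_w$ do not depend on $f$, and all have the same non-zero absolute value.
\end{prop}

\proof Let $K$ be a principal congruence subgroup such that $f$, and $\chi$ in case (2), are invariant under $K_T=K\cap T$. Put $K_U=K\cap U$, and define $v\in\pi^K$ by $(v',v)=\lambda(v')$ for $v'\in\pi^K$. If $|t_{i+1}|\leq|t_i|$ for all $i$, the Iwahori factorization gives $Kw_0tK=K_Uw_0tK_TK_U$. Applying \eqref{defJ} to the characteristic function of this set, we obtain
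$$
J_\pi(1_{tK_T})=\vol(K_T)\,\delta(t)^{1/2}\,(\pi(t)v,\pi(w_0^{-1})v).
$$
On the support of $f_a$ all the ratios $t_{i+1}/t_i$ tend to zero with $a$. By Casselman's theorem (see \cite[I.4]{Wa}), once these ratios are small enough, a matrix coefficient multiplied by $\delta^{1/2}$ equals a matrix coefficient of the normalized Jacquet module along the Borel subgroup. This proves (1). It also proves (2), except for the assertion on $c_w$.

Realize $\pi$ as the normalized induced representation $\Ind_{B_-}^G\chi$, with scalar product $\int_Uv'(u)\overline{v''(u)}\,du$ and with the Jacquet functional $\lambda(v')=\int_Uv'(u)\psi_U(u)^{-1}du$. Testing the definition of $v$ on a $K$-invariant vector supported on $B_-K_U$, we get $v(1)=1$. The formula for the constant term of a coefficient of an induced representation \cite[V.1]{Wa} shows that the coefficient of $\chi$ is
$$
v(1)\,\overline{(M_{w_0}v)(1)},
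$$
where $M_w$ denotes the standard intertwining operator.

We use two results of Shahidi \cite{Sh1}, \cite{Sh2}. First, the multiple $C_w(\chi)M_w$ which matches the Jacquet functionals of $\Ind\chi$ and $\Ind w\chi$ is unitary. Second, up to a constant depending on the measures,
$$
|C_{w_0}(\chi)|=\prod_{i<j}|\gamma(0,\chi_i\chi_j^{-1},\psi)|.
$$
By the first result, the realizations $\Ind w\chi$ define the same $J_\pi$, and their vectors $v$ correspond to each other. Hence $c_w=\overline{C_{w_0}(w\chi)}^{\,-1}$. For a non-trivial unitary character $\chi_0$ of $F^\times$ the number $|\gamma(0,\chi_0,\psi)|$ is finite, non-zero and unchanged under $\chi_0\mapsto\chi_0^{-1}$. So $|c_w|$ is non-zero and independent of $w$. $\Box$

\section{Lifting of the trivial character}

For the trivial character of $E^\times$ the weight in the Givental integral is $\xi=1$. The measures $\nu_{f,1}$ with $f\geq0$ are then positive, whichever form is chosen. This is enough to exclude all forms at once.

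\begin{te}\label{ThAll}
Let $E/F$ be a field extension of degree $n\geq3$, and let $\pi=\pi(1)$ be the lifting of the trivial character of $E^\times$. There is no form $Y$ of the Givental integral such that
\begin{equation}\label{false}
\Psi_{Y,1}=c\,\eta\,J_\pi
\end{equation}
for a constant $c$ and a quasi-character $\eta$ of $T$.
\end{te}

\proof Assume \eqref{false}. Since $Y$ is smooth and has a rational point, the measure $t_*|\omega|$ on $T$ is non-zero. By \eqref{inversion}, there is therefore a function $f\geq0$ such that
\begin{equation}\label{notzero}
\Psi_{Y,1}(f_a)\ \mbox{ does not tend to zero as }\ a\to0.
\end{equation}
In particular $c\neq0$. Note that $\eta f_a=\eta(h(a))\,(\eta f)_a$, so Proposition \ref{PropAs} applies to $\eta J_\pi$.

1. Suppose that $E/F$ is not an abelian Galois extension. Then $\Ind1$ is not a sum of characters, so the Jacquet module of $\pi$ along $U$ is zero. Proposition \ref{PropAs}(1) contradicts \eqref{notzero}.

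2. Suppose that $E/F$ is abelian. Then $\pi$ is induced from $\chi=(\kappa_1,\ldots,\kappa_n)$, where the $\kappa_i$ are the distinct characters of $F^\times/N(E^\times)$. Put $\chi_w=\eta\cdot w\chi$. For every $f$ and small $a$ we have
\begin{equation}\label{expansion}
\Psi_{Y,1}(f_a)=\sum_wb_w\,\chi_w(h(a))\int_Tf\chi_w\,dt,
\end{equation}
with $|b_w|\neq0$ independent of $w$. The $\chi_w$ are distinct, so each term of this sum can be isolated by a choice of $f$.

Write $|\eta(h(a))|=|a|^\sigma$. The bound \eqref{fourier} excludes $\sigma<0$, and \eqref{notzero} excludes $\sigma>0$. Thus \eqref{expansion} is bounded as $a\to0$. By \eqref{inversion}, the positive measures $\nu_{f,1}$ with $f\geq0$ have finite mass. By \eqref{fourier} and dominated convergence, for all $f$,
$$
\lim_{a\to0}\Psi_{Y,1}(f_a)=\int_{Y(F)}f(t)\,|\omega|.
$$
A unitary character of $F^\times$ which has a limit at $0$ is trivial. Hence $\chi_w\circ h=1$ for all $w$, and $\sum_wb_w\chi_w$ is the density of $t_*|\omega|$. In particular
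$$
A=\sum_wb_w\,\chi_w/|\eta|\geq0.
$$

Regard $A$ as a function on the compact group obtained as the closure of the image of $T$ under the unitary characters $\chi_w/|\eta|$. Its Fourier coefficient $\widehat A(1)$ is positive, and all its non-zero Fourier coefficients have the same absolute value. So $\widehat A(\alpha)\neq0$ if and only if $|\widehat A(\alpha)|=\widehat A(1)$. Since $A\geq0$, this holds if and only if $\alpha$ is constant on the set where $A>0$. Such characters form a group.

It follows that the orbit $\FS_n\chi$ is a coset of a group of characters. It must then contain
$$
(\kappa_2,\kappa_1,\kappa_3,\ldots)\cdot(\kappa_1,\kappa_3,\kappa_2,\ldots)\cdot(\kappa_1,\kappa_2,\kappa_3,\ldots)^{-1}
=(\kappa_2,\ \kappa_1\kappa_3\kappa_2^{-1},\ \kappa_2,\ldots).
$$
This character has two equal components, which is a contradiction. $\Box$

\section{The crystal form and supercuspidal liftings}

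We first describe the action of $\FS_n$ given by the geometric crystal. For $b\in B_-$ let $\Delta_{k,i}(b)$ be the minor in the rows $k-i+1,\ldots,k$ and the columns $1,\ldots,i$. The equations $z_{k,1}\cdots z_{k,i}=\Delta_{k,i}(b)$ identify $X$ birationally with $B_-$. Under this identification $x_k=b_{kk}$ and
$$
b=u_1w_0tu_2,\qquad W=\ell(u_1)+\ell(u_2),\qquad u_1,u_2\in U,
$$
with $t$ and $W$ as in \eqref{giv} (see \cite{BeK2}, \cite{Lam}).

Put $u=u_2u_1$, so that $b$ is conjugate under $U$ to $w_0tu$. A generic matrix with ordered eigenvalues is conjugate, by a unique element of $U$, to a lower triangular matrix with this diagonal. Thus $X$ is birational to the variety of triples $(t,u,x)$ in which $x$ is an ordering of the eigenvalues of $w_0tu$. The simple reflections of the crystal act on $b$ by conjugations by elements of $U$ and permute its diagonal \cite{BeK1}. So $\FS_n$ permutes the $x_k$ and fixes $t$ and $u$.

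Let us compute $\omega$ in these terms. The Jacobian matrix of the minors is triangular with $\partial\Delta_{k,i}/\partial b_{ki}=\Delta_{k-1,i-1}$, so $\omega=\pm db/\prod_i\Delta_{n,i}(b)$. The map $(v,b)\mapsto vbv^{-1}$ from $U\times B_-$ to the space of matrices has Jacobian $\pm\prod_{i<j}(x_i-x_j)$. Comparing with the Haar measure on the big cell, we find
$$
\omega=\pm\prod_it_i^{n-i}\ \frac{dt\,du}{\prod_{i<j}(x_i-x_j)},
$$
where $dt$ and $du$ are invariant forms.

The twist of $X$ by $E$ is therefore the variety $X_E$ whose $F$-points are the triples
$$
(t,u,x)\in T\times U\times E^\times
$$
such that $x$ is regular and has the same characteristic polynomial as $w_0tu$. Here $W=\ell(u)$, and the Vandermonde product in $\omega$ is replaced by the determinant $\Delta_E(x)$ of the vectors $1,x,\ldots,x^{n-1}$ in a fixed $F$-basis of $E$. The scaling is the conjugation of $w_0tu$ by $\rho(a)={\rm diag}(a^{n-1},\ldots,a,1)$. Embed $E^\times$ in $G$. The conjugates of its regular elements fill a non-empty open set, which meets the big cell. So $X_E$ is a form in the sense of Definition \ref{DefForm}.

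We write $\Psi_\theta$ and $\nu_{f,\theta}$ for the objects attached to $X_E$ and the weight $\theta(x)$. Let $D(g)$ be the Weyl discriminant and put
$$
\Theta_\theta(g)=|D(g)|^{-1/2}\sum_x\theta(x),
$$
where the sum is over the regular $x\in E^\times$ conjugate to $g$. With a suitable normalization of measures,
\begin{equation}\label{PsiTheta}
\Psi_\theta(f)=\lim_{R\to\infty}\int_Tf(t)\,\delta(t)^{1/2}\int_{|\ell(u)|\leq R}\Theta_\theta(w_0tu)\,\psi(\ell(u))\,du\,dt,
\end{equation}
and $\nu_{f,\theta}(\Fp^{-k})$ is the same integral with $R=q^k$ and without the factor $\psi$. By the Weyl integration formula,
$$
\Theta_\theta(\varphi)=\int_G\Theta_\theta\,\varphi\,dg=\int_{E^\times}\theta(x)\,I_\varphi(x)\,d^\times x,\qquad \varphi\in C_c^\infty(G).
$$
Here $I_\varphi$ is the orbital integral multiplied by $|D|^{1/2}$, which is bounded by a theorem of Harish-Chandra.

Let $G^0=\{g\in G:|\det g|=1\}$. Let $\Sigma_c$, $c\geq1$, be the set of cuspidal characters which are non-trivial on $1+\Fp_E^c$. Let $\mu$ be the invariant measure on the unipotent class of Jordan type $(n-1,1)$.

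\begin{lem}\label{LemGerm}
If $\varphi\in C_c^\infty(G^0)$ and $\Theta_\theta(\varphi)=0$ for all $\theta\in\Sigma_c$, then $\mu(\varphi)=0$.
\end{lem}

\proof 1. For small regular $Z\in E$ we have the Shalika expansion (see \cite{HC})
\begin{equation}\label{shalika}
I_\varphi(\exp Z)=\sum_O\mu_O(\varphi)\,\Gamma_O(Z),\qquad
\Gamma_O(a^2Z)=|a|^{n^2-n-\dim O}\,\Gamma_O(Z).
\end{equation}
The sum is over the unipotent classes, and the same germs serve for the Lie algebra. The class of type $(n-1,1)$ is the only one of dimension $n^2-n-2$. Its germ was computed by Repka \cite{Re}. We need it in the following form: it is a non-zero multiple of
$$
\Gamma(Z)=\int_F\big(\val N(z-Z)-n\val z\big)\,dz.
$$

To see this, take the standard transversal slice at the nilpotent matrix of type $(n-1,1)$. Its points consist of the companion block of a monic polynomial $Q$ of degree $n-1$, a diagonal entry $z$, and entries $\alpha,\beta$ in the positions $(n-1,n)$ and $(n,1)$. The characteristic polynomial is $(\lambda-z)Q(\lambda)-\alpha\beta$. The normalized orbital integral is, up to a constant, the density of the direct image under the characteristic polynomial. For the measure on the integral points of the slice, this density at a small $Z$ is
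$$
(1-q^{-1})\int_{\CO}\big(\val N(z-Z)+1\big)\,dz={\rm const}+(1-q^{-1})\Gamma(Z).
$$
Averaging this measure over conjugation by a compact open subgroup gives a test function with the same direct image. Since $\Gamma(aZ)=|a|\Gamma(Z)$, the claim follows by homogeneity.

If $z_0\in F$ is a point nearest to $Z$, then $|z-Z|=\max(|z-z_0|,|z_0-Z|)$ for $z\in F$. Hence $\Gamma$ is continuous, depends only on the distance from $Z$ to $F$, and vanishes exactly on $F$.

2. Regard $E$ as a subfield of $\overline F$, and let $\sigma_1,\ldots,\sigma_{n-1}$ be its other $F$-embeddings. Put $E_j=E\cdot\sigma_jE$ and
$$
N_j:E_j^\times\to E^\times,\qquad N_j(y)=N_{E_j/E}(y)\big/\sigma_j^{-1}N_{E_j/\sigma_jE}(y).
$$
By Mackey's criterion, a character $\theta$ which is not cuspidal satisfies $\theta\circ N_j=1$ for some $j$. The differential of $N_j$ is the transpose, for the trace forms, of the map $z\mapsto z-\sigma_jz$. So its image $L_j$ is a non-zero subspace of the elements of trace zero. In particular $L_j\cap F=0$.

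Take $Z_j\in L_j$ so small that $\exp Z_j$ lies in $1+\Fp_E^c$ and in the image of $N_j$. For $S\subset\{1,\ldots,n-1\}$ put $Z_S=\sum_{j\in S}Z_j$. The function
$$
x\longmapsto\sum_S(-1)^{|S|}I_\varphi(x\exp Z_S)
$$
on $\CO_E^\times$ has the Fourier coefficients $\Theta_\theta(\varphi)\prod_j(1-\theta(\exp Z_j)^{-1})$. The first factor vanishes for $\theta\in\Sigma_c$, and the second for all other $\theta$. Hence the function is zero wherever all its arguments are regular.

Put $x=\exp Z$, substitute \eqref{shalika}, and rescale $Z$ and the $Z_j$ simultaneously. Separating the homogeneous terms and then letting $Z\to0$, we get
$$
\mu(\varphi)\sum_S(-1)^{|S|}\Gamma(Z_S)=0.
$$
Choose non-zero $Z_1,\ldots,Z_{n-1}$ with strictly decreasing distances to $F$. Then $\Gamma(Z_S)$ depends only on the least element of $S$, and the sum equals $-\Gamma(Z_{n-1})\neq0$. $\Box$

\begin{te}\label{ThCusp}
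Let $E/F$ be a field extension of degree $n\geq3$. There are cuspidal characters $\theta$ of $E^\times$, of arbitrarily large conductor, such that $\Psi_\theta$ is not of the form ${\rm const}\cdot\eta J_\pi$ for any supercuspidal representation $\pi$ and any quasi-character $\eta$ of $T$.
\end{te}

\proof A generic lower unipotent matrix with $b_{21}=0$ has Jordan type $(n-1,1)$. For $n\geq3$ its minors $\Delta_{n,i}$ are non-zero. Indeed, for $i\leq n-2$ the diagonal entries of the minor are free variables, and $\Delta_{n,n-1}$ contains the term $\pm b_{n1}$. So there is an element $g_0$ of this class in the big cell. Choose a compact open subgroup $K$ such that $Kg_0K$ lies in the big cell, and let $\varphi_0$ be the characteristic function of $Kg_0K$.

Let $\mathcal H$ be the space of right $K$-invariant functions in $C_c^\infty(G^0)$. By Howe's conjecture, proved by Clozel \cite{Cl}, the invariant distributions supported in the closure of the conjugates of $GL_n(\CO)$ span a finite-dimensional space of functionals on the $K$-bi-invariant functions. Averaging over conjugation by $K$ gives the same statement on $\mathcal H$. It applies to the restrictions of the $\Theta_\theta$ to $G^0$. By Lemma \ref{LemGerm}, for each $c$ we therefore have a finite expansion
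$$
\mu=\sum_ic_i\,\Theta_{\theta_i}\quad\mbox{on }\mathcal H,\qquad\theta_i\in\Sigma_c.
$$

Consider the compact open subgroups
$$
U_m=\rho(\varpi^{-m})\,U(\CO)\,\rho(\varpi^m),\qquad U_{m,k}=\{u\in U_m:\ |\ell(u)|\leq q^k\},
$$
and the functions $\varphi_{m,k}(g)=\int_{U_{m,k}}\varphi_0(u^{-1}g)\,du$, which lie in $\mathcal H$. The numbers $\mu(\varphi_{m,k})$ are positive and do not decrease with $m$. Put $f(t)=\delta(t)^{1/2}\int\varphi_0(u_1w_0tu_2)\,du_1du_2$. For large $m$ and $k$, the invariance of $\Theta_\theta$ under conjugation gives
$$
\Theta_\theta(\varphi_{m,k})=\int_Tf(t)\,\delta(t)^{1/2}\int_{U_{m,k}}\Theta_\theta(w_0tu)\,du\,dt.
$$
By Lemma \ref{LemVol} this tends to $\nu_{f,\theta}(\Fp^{-k})$ as $m\to\infty$. Thus
$$
\sum_ic_i\,\nu_{f,\theta_i}(\Fp^{-k})>0
$$
for all large $k$. By \eqref{inversion}, there is an index $i$ such that $\Psi_{\theta_i}(f_a)\neq0$ for arbitrarily small $a$. Proposition \ref{PropAs}(1) finishes the proof. $\Box$

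\medskip

For $n=3$ the discrepancy can be computed. We need two formulas. With $\vol(\CO^\times)=1$, for $0<|y|\leq1$ and $R\geq q$,
\begin{equation}\label{kl}
\int_{|\alpha+y/\alpha|\leq R}\psi(\alpha+y/\alpha)\,d^\times\alpha=\val y+1-\frac{2}{q-1}.
\end{equation}
Further, for every character $\theta$ of $E^\times$,
\begin{equation}\label{mtheta}
m(\theta)=\int_{\CO_E^\times}\theta(x)\val N(x-1)\,d^\times x>0,
\end{equation}
because $\val N(x-1)$ is a positive multiple of the sum of the characteristic functions of the subgroups $1+\Fp_E^k$, $k\geq1$.

\begin{ex}\label{ExCubic}\rm
Let $n=3$ and put $\alpha=u_{12}$, $\beta=u_{23}$. The characteristic polynomial of $w_0tu$ is
$$
(\lambda+t_2)(\lambda^2-t_1u_{13}\lambda-t_1t_3)+t_1t_2\alpha\beta\lambda.
$$
So $t_1,t_2,\alpha,x$ are birational coordinates on $X_E$, and
$$
W=\alpha+\beta,\qquad\alpha\beta=\frac{N(x+t_2)}{t_1t_2^2},\qquad
|\omega|={\rm const}\cdot d^\times t_1\,d^\times t_2\,d^\times\alpha\,d^\times x.
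$$
Let $\theta$ be ramified and trivial on $1+\Fp^r$. Let $f$ be the characteristic function of the set $|t_1|=|t_3|=1$, $-t_2\in1+\Fp^r$. By \eqref{kl}, for all $|a|\leq1$ the number $\Psi_\theta(f_a)$ is the same positive multiple of $m(\theta)$. Thus for a cubic extension the conclusion of Theorem \ref{ThCusp} holds for every cuspidal $\theta$.
\end{ex}

\section{The Braverman--Kazhdan kernel}

In this Section we pass from Bessel functions to $\gamma$-functions. We recall the construction of \cite[Section 8]{BK} for $m=2$ and $n=3$. Consider the torus with coordinates $a_j,b_j$, $j=1,2,3$, its invariant form $\omega$, and the functions
$$
W=\sum_j(a_j+b_j),\qquad A=a_1a_2a_3,\qquad B=b_1b_2b_3,\qquad x_j=a_jb_j.
$$
The transposition $(j,j+1)\in\FS_3$ acts birationally by
\begin{equation}\label{Rmatrix}
(a_j,b_j,a_{j+1},b_{j+1})\longmapsto\Big(r\,a_{j+1},\ \frac{b_{j+1}}{r},\ \frac{a_j}{r},\ r\,b_j\Big),\qquad
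r=\frac{a_j+b_{j+1}}{a_{j+1}+b_j}.
\end{equation}
This action preserves $A$, $B$, $W$ and permutes the $x_j$. Let $Y_E$ be its twist by a cubic extension $E$. Then $x$ takes values in $E^\times$ on $Y_E(F)$, and $N(x)=AB$.

Using a commuting action of $\FS_2$, Braverman and Kazhdan obtain from these data an invariant distribution on the group of pairs $(g,x)\in GL_2(F)\times E^\times$ with $\det g=N(x)$. Its integral against $\theta(x)$ is an invariant distribution $\Phi_\theta$ on $GL_2(F)$. The conjecture says that $\Phi_\theta\,|\det|^s$ acts on a generic irreducible representation $\sigma$ of $GL_2(F)$ by $\gamma(s,\pi(\theta)\times\sigma,\psi)$, up to a constant and the normalization of $s$.

We only need $\Phi_\theta$ on the split regular elements, where the action of $\FS_2$ plays no role. Up to a nowhere vanishing locally constant factor, it is given there by the following distribution in the eigenvalues $A\neq B$:
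\begin{equation}\label{defPhi}
\Phi_\theta(\phi)=\lim_{R\to\infty}\int_{Y_E(F),\ |W|\leq R}\phi(A,B)\,\theta(x)\,\psi(W)\,|\omega|.
\end{equation}
For each $R$ the integral converges absolutely. Indeed, the proof of Lemma \ref{LemVol} applies with $(A,B)$ in place of $t$: if all $a_j,b_j$ have non-negative orders and $A,B$ have order zero, then all the orders are zero.

\begin{lem}\label{LemCoord}
There are birational coordinates $A,y,\alpha\in F^\times$, $x\in E^\times$ on $Y_E$ such that
$$
W=\alpha+\frac{N(x+y)}{y^2\alpha}+\frac{A+B}{y},\qquad
|\omega|={\rm const}\cdot d^\times A\,d^\times y\,d^\times\alpha\,d^\times x.
$$
\end{lem}

\proof The transformations \eqref{Rmatrix} preserve the product
$$
\begin{pmatrix}a_1&1\\ \lambda&b_1\end{pmatrix}
\begin{pmatrix}a_2&1\\ \lambda&b_2\end{pmatrix}
\begin{pmatrix}a_3&1\\ \lambda&b_3\end{pmatrix}
=\begin{pmatrix}A+p_1\lambda&\lambda+y\\ *&B+p_2\lambda\end{pmatrix},
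$$
where $p_1=a_1+b_2+a_3$, $p_2=b_1+a_2+b_3$ and $y=a_1a_2+a_1b_3+b_2b_3$. Put $\alpha=p_1-A/y$ and $\beta=p_2-B/y$. These functions are $\FS_3$-invariant. We have $W=p_1+p_2$, and the determinant at $\lambda=-y$ gives $y^2\alpha\beta=\prod_j(x_j+y)$. This proves the formula for $W$.

Put $e_1=a_1+b_2$ and $e_2=a_1a_2$. Then
$$
a_2=\frac{e_2+x_2}{e_1},\qquad y=e_2\Big(1+\frac{x_3e_1}{A}\Big),\qquad\alpha=e_1\,\frac{y+x_3}{y}.
$$
Start from the monomial coordinates $(x,A,e_2,a_2)$. These formulas allow us to replace successively $a_2$ by $e_1$, $e_2$ by $y$, and $e_1$ by $\alpha$. Each step is birational and preserves the logarithmic top form up to sign. In the final coordinates $\FS_3$ only permutes the $x_j$, and the Lemma follows. $\Box$

\begin{te}\label{ThKernel}
Let $E/F$ be a cubic extension and let $\theta$ be a cuspidal character of $E^\times$. The invariant distribution on $GL_2(F)$ which corresponds to $\gamma(s,\pi(\theta)\times\sigma,\psi)$ vanishes on the set $|\det g|=1$, and $\Phi_\theta$ does not. Hence the Braverman--Kazhdan formula is false for $\pi(\theta)$.
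\end{te}

\proof 1. The parameter $\Ind\theta$ is irreducible of dimension three. Its tensor product with a two-dimensional parameter has no non-zero vectors fixed by inertia. So for every $\sigma$ the $\gamma$-function is a monomial in $q^s$ whose degree, the Artin conductor, is positive. The restriction of the distribution to $|\det g|=1$ is the element of the Bernstein center given by the constant term of the $\gamma$-function in $q^{-s}$ (see \cite[Section 3]{BK}). It is therefore zero.

2. The character $\theta$ is ramified. Twisting it by a character of the norm keeps it cuspidal and multiplies $\Phi_\theta$ by a character of the determinant. So we may assume that $\chi=\theta^{-1}|_{F^\times}$ has conductor exponent $c\geq1$. Take
$$
\phi(A,B)=\chi(A+B)\quad\mbox{if }\ |A|=q^c,\ |AB|=1,
$$
and $\phi=0$ otherwise. In \eqref{defPhi} we then have $x\in\CO_E^\times$. For fixed $x$, the map $A\mapsto\tau=A+N(x)/A$ is a measure preserving bijection of the set $|A|=q^c$ onto itself. Let $R\geq q^c$ and integrate first over $\tau$, using Lemma \ref{LemCoord}.

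Suppose that $|y|<1$. Translations of $\tau$ by $y\Fp^{-1}\subset\CO$ preserve $\chi(\tau)$ and the condition $|W|\leq R$, and multiply $\psi(W)$ by a non-trivial character. So the integral is zero.

Suppose that $|y|\geq1$. Then the condition $|W|\leq R$ does not involve $\tau$. The Gauss sum
$$
\int_{|\tau|=q^c}\chi(\tau)\,\psi(\tau/y)\,d\tau
$$
is zero for $|y|>1$. For $|y|=1$ it equals $\mathcal G\,\chi(y)$ with a constant $\mathcal G\neq0$.

Thus only $y\in\CO^\times$ contributes, and the integral over $\alpha$ is given by \eqref{kl}. The constant term of \eqref{kl} contributes nothing, because $\theta$ is ramified. Up to a positive factor, we get
$$
\Phi_\theta(\phi)=\mathcal G\int_{\CO^\times}\chi(y)\int_{\CO_E^\times}\theta(x)\val N(x+y)\,d^\times x\,d^\times y
=\mathcal G\,\theta(-1)\,m(\theta).
$$
This is non-zero by \eqref{mtheta}. $\Box$

\begin{rem}\label{RemLaf}\rm
The Fourier transform of $\phi$ in the trace variable is supported on $\CO^\times$. So $\Phi_\theta(\phi)$ does not change if the Fourier transform of the kernel in this variable is multiplied by a power of the absolute value, as in the correction of \cite{Laf}, \cite{Ngo}. Note also that for cyclic $E$ the Galois group acts by even permutations and preserves $\omega$. So the failure does not come from a quadratic character attached to the discriminant of $E$.
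\end{rem}

\section{The case of cyclic extensions}

For cyclic extensions the crystal form can be repaired by changing the weight. Let $e_1$ be the first basis vector of $F^n$ and put
$$
P(g)=\det(e_1,ge_1,\ldots,g^{n-1}e_1).
$$
We regard $P(w_0tu)$ as a function on $X_E$. It is homogeneous for the scaling. It has no zeros on $X_E(F)$, since every non-zero vector is cyclic for a regular element of the field $E$.

\begin{te}\label{ThCyclic}
Let $E/F$ be cyclic of degree $n$, and let $\kappa$ be a character of $F^\times$ with kernel $N(E^\times)$. For every unitary character $\theta$ of $E^\times$ there is a constant $c\neq0$ such that
$$
J_{\pi(\theta)}(f)=c\lim_{R\to\infty}\int_{X_E(F),\ |W|\leq R}f(t)\,\kappa(P)\,\theta(x)\,\psi(W)\,|\omega|,\qquad f\in C_c^\infty(T).
$$
The same formula without the factor $\kappa(P)$ holds for $E=F^n$ and the principal series representation induced from $\theta$.
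\end{te}

\proof Put $\pi=\pi(\theta)$. There is a unitary operator $\mathcal A$ with $\pi(g)\mathcal A=\kappa(\det g)\,\mathcal A\,\pi(g)$. The twisted character $\varphi\mapsto\Tr(\pi(\varphi)\mathcal A)$ is a locally integrable function $\Theta^\kappa$. By the character identity of automorphic induction \cite{HH} (see \cite{He2} for its compatibility with $\Ind\theta$), it vanishes at the regular semisimple elements not conjugate into $E^\times$, and for regular $x\in E^\times$
$$
\Theta^\kappa(gxg^{-1})=c_1\,\kappa\big(\det g\cdot\Delta_E(x)\big)^{-1}\,\Theta_\theta(x),\qquad c_1\neq0.
$$
The sign of the exponent of $\kappa(\Delta_E(x))$ does not matter here, because $\Delta_E(x)^2$ is a constant times a norm. On the other hand, $P(gxg^{-1})$ is the product of $\det g\cdot\Delta_E(x)$ and a norm. Replacing $\kappa$ by $\kappa^{-1}$ in the definition of $\mathcal A$, we obtain
\begin{equation}\label{twchar}
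\Theta^\kappa=c_1\,\kappa(P)\,\Theta_\theta.
\end{equation}
For $E=F^n$ we take $\mathcal A=1$ and use instead the formula for the character of an induced representation.

By \cite[Section 2]{LM}, for smooth vectors $v,v'$ and large $m$ we have
$$
\int_{U_m}(\pi(u)v,v')\,\psi_U(u)^{-1}du=c_2\,\lambda(v)\overline{\lambda(v')},\qquad c_2\neq0.
$$
By uniqueness of Whittaker functionals, $\lambda\circ\mathcal A$ is a multiple of $\lambda$. Since $\pi(\varphi)$ has finite rank, it follows that for large $m$
$$
\int_{U_m}\Tr\big(\pi(u)\pi(\varphi)\mathcal A\big)\,\psi_U(u)^{-1}du=c_3\,B_\pi(\varphi),\qquad c_3\neq0.
$$

Let $\varphi$ be supported in the big cell. The function $\Theta^\kappa$ is invariant under conjugation by $U$. So for large $m$ the left hand side equals
$$
\int_Tf^\varphi(t)\,\delta(t)^{1/2}\int_{U_m}\Theta^\kappa(w_0tu)\,\psi(\ell(u))\,du\,dt.
$$
Substitute \eqref{twchar}. The group $U_m$ is stable under the scaling by $\CO^\times$. Hence, as after \eqref{defPsi}, only the domain $|\ell(u)|\leq q^r$ contributes, with $r$ independent of $m$. On this domain Lemma \ref{LemVol} allows us to let $m\to\infty$. As in \eqref{PsiTheta}, the limit is the integral in the statement with $f=f^\varphi$. Every $f\in C_c^\infty(T)$ is of this form. $\Box$

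\begin{ex}\rm
For $n=2$ we have $P=t_1$. So $\Psi_\theta$ equals $J_{\pi(\theta)}$ up to a constant and a character of $T$, and the condition $n\geq3$ in Theorems \ref{ThAll} and \ref{ThCusp} is necessary.

For $n=3$ we have $P=t_1^2t_2\beta$ in the notation of Example \ref{ExCubic}. The integral \eqref{kl} is replaced by $\int\kappa(\beta)\,\psi(\beta+y/\beta)\,d^\times\beta$, which stays bounded as $y\to0$.
\end{ex}

The last example has a simple combinatorial meaning. The term $\val y+1$ in \eqref{kl} counts the integer Gelfand--Zetlin patterns with a given top row and with weight zero. In the crystal the Weyl group fixes every element of weight zero, so the Galois twist does not change this count. On the zero weight space of a representation the Weyl group acts non-trivially. For instance, a three-cycle has trace $-1$ on the Cartan subalgebra of $\mathfrak{sl}_3$, and this is not the number of fixed points of any permutation. For the unramified cubic extension the factor $\kappa(P)$ supplies the required roots of unity.

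\end{document}
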